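# Strongly cospectral sets are bounded in terms of treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coutinho, Juliano and Spier proved that no tree has three pairwise strongly cospectral vertices. We prove that, for every real symmetric matrix, the size of a set of pairwise strongly cospectral vertices is bounded by an explicit function of the treewidth of its graph, and even of its rank-width. The sharp bound 2 extends from trees to all distance-hereditary graphs. In contrast, signed planar graphs have arbitrarily large strongly cospectral sets. Hence the weighted graphs in a minor-closed class have strongly cospectral sets of bounded size if and only if the class has bounded treewidth.

## 1. Introduction

Let $M=\sum_\theta \theta E_\theta$ be the spectral decomposition of a real symmetric matrix indexed by a finite set $V$. The *graph of $M$* joins distinct $a,b\in V$ when $M_{ab}\ne0$. The diagonal is unrestricted.

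Vertices $a,b$ are *strongly cospectral* if $E_\theta e_a=\pm E_\theta e_b$ for all $\theta$. This is a necessary condition for perfect or pretty good quantum state transfer between them. Call a set *strongly cospectral* if its members are pairwise strongly cospectral, and let $\operatorname{sc}(M)$ be the largest size of such a set.

### Previous results

Godsil and Smith [6] asked whether a tree can have three pairwise strongly cospectral vertices. Coutinho, Juliano and Spier [3] proved that it cannot: $\operatorname{sc}(A)\le2$ for the adjacency matrix $A$ of any tree. Their main theorem says that, in any graph $G$, three pairwise strongly cospectral vertices cannot lie in three different components of $G-v$. They later ruled out perfect state transfer in trees with more than three vertices [4].

There is no bound for general graphs. Suitable Cartesian products of paths have arbitrarily large strongly cospectral sets, and Sin [10] constructed Cayley graphs with such sets. Árnadóttir and Godsil [1] proved the upper bound $|V|/m$ for normal Cayley graphs with an eigenvalue of multiplicity $m$. Monterde [7] found restrictions coming from twin vertices.

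To my knowledge, [3] is still the best result of its kind. I know of no earlier constant bound for outerplanar graphs or distance-hereditary graphs, and no analogue of [3] for separators of size two or more.

### New results

For $A\subseteq V$, let $\rho(A)=\operatorname{rank}_{\mathbb R}M[A,V\setminus A]$. Consider trees of maximum degree at most 3 with leaf set $V$. Each edge of such a tree splits $V$ into two sets $A$ and $V\setminus A$. The *rank-width* $\operatorname{rw}(M)$ is the least $k$ for which some such tree has $\rho(A)\le k$ at every edge. This is the parameter of Oum and Seymour [8], taken over $\mathbb R$ instead of $\mathbb F_2$.

**Theorem 1.** *If $\operatorname{rw}(M)\le k$, where $k\ge1$, then*
$$\operatorname{sc}(M)\le 8k\cdot 2^{32k^24^k}.$$
*This holds with $k=w+1$ for every real symmetric matrix whose graph has treewidth at most $w$.*

Theorem 1 also gives a constant bound for adjacency and Laplacian matrices in any class of bounded clique-width. It follows from the next result, which extends the cut-vertex theorem of [3] to separators of every size. Put $h(s)=2^{8s^22^s}$.

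**Theorem 2.** *Let $S$ be strongly cospectral and let $s\ge1$. If $A_1,\dots,A_N\subseteq V$ are pairwise disjoint, with $\rho(A_i)\le s<|A_i\cap S|$ for all $i$, then $N\le h(s)$.*

*In particular, after deleting any $s$ vertices from the graph of $M$, at most $(s+1)h(s)+s$ components meet $S$.*

For cuts of rank one we obtain a sharp result. Each of its two parts contains the tree theorem of [3].

**Theorem 3.**

*(a) If $\operatorname{rw}(M)\le1$, then $\operatorname{sc}(M)\le2$. In particular, no distance-hereditary graph has three pairwise strongly cospectral vertices for its adjacency, Laplacian, signless Laplacian or normalized Laplacian matrix.*

*(b) If every block of the graph of $M$ has at most $b$ vertices, where $b\ge2$, then $\operatorname{sc}(M)\le b$.*

Distance-hereditary graphs include all trees, block graphs and cographs. Part (a) fails at rank-width 2, since the four corners of $P_2\square P_3$ are strongly cospectral [7].

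A *signed adjacency matrix* is obtained from an adjacency matrix by giving each edge weight $+1$ or $-1$.

**Theorem 4.** *For every $k\ge1$, some planar bipartite graph has a signed adjacency matrix $M$ with $\operatorname{sc}(M)\ge2^k$.*

**Corollary 5.** *For a minor-closed class $\mathcal C$, the following are equivalent.*

1. *$\mathcal C$ has bounded treewidth.*
2. *$\operatorname{sc}$ is bounded on the real symmetric matrices with graph in $\mathcal C$.*
3. *$\operatorname{sc}$ is bounded on the signed adjacency matrices of graphs in $\mathcal C$.*

*Proof.* Theorem 1 gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial. If 3 holds, then $\mathcal C$ omits a planar graph by Theorem 4. Graphs excluding a fixed planar minor have bounded treewidth, by Robertson and Seymour [9]. ∎

## 2. The resolvent

Write $R(z)=(zI-M)^{-1}=\sum_\theta E_\theta/(z-\theta)$. Ranks of matrices of rational functions are taken over $\mathbb R(z)$.

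The matrix $E_\theta[S,S]$ is the Gram matrix of the vectors $E_\theta e_a$, $a\in S$. So a nonempty set $S$ is strongly cospectral if and only if each $E_\theta[S,S]$ is a multiple of $\sigma\sigma^T$ for some $\sigma\in\{\pm1\}^S$. In that case
$$F(z):=R(z)[S,S]=\sum_{\theta\in\Theta}\frac{w_\theta\,\sigma_\theta\sigma_\theta^T}{z-\theta},\qquad w_\theta>0,\quad \sigma_\theta\in\{\pm1\}^S, \tag{1}$$
where $\Theta$ is a set of distinct eigenvalues. Since $\sum E_\theta=I$,
$$\sum_{\theta\in\Theta}w_\theta\,\sigma_\theta\sigma_\theta^T=I,\qquad \sum_{\theta\in\Theta}w_\theta=1. \tag{2}$$

We also use the standard inequality
$$\operatorname{rank}R[A^c,A]\le\rho(A),\qquad A^c=V\setminus A. \tag{3}$$
It follows from the $(A^c,A)$ block of $(zI-M)R=I$, which reads
$$(zI-M[A^c,A^c])\,R[A^c,A]=M[A^c,A]\,R[A,A].$$

## 3. Cuts of rank one

The sign count at the end of the next proof is adapted from [3].

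**Lemma 6.** *Let $V=A_1\sqcup A_2\sqcup A_3$ with $\rho(A_i)\le1$ for each $i$, and let $a_i\in A_i$. Then $\{a_1,a_2,a_3\}$ is not strongly cospectral.*

*Proof.* Choose nonzero vectors $u_i$ supported on $A_i$ such that $M[A_i,A_j]=\beta_{ij}u_iu_j^T$ for $i\ne j$, with $\beta_{ij}=\beta_{ji}$. We first find a block diagonal matrix $R'(z)$ with $\operatorname{rank}(R-R')\le1$.

If all $\beta_{ij}$ are nonzero, put
$$u=\frac{u_1}{\beta_{23}}+\frac{u_2}{\beta_{13}}+\frac{u_3}{\beta_{12}},\qquad M'=M-\beta_{12}\beta_{13}\beta_{23}\,uu^T.$$
Then $M'$ is block diagonal. Take $R'=(zI-M')^{-1}$, so that $R-R'=R(M-M')R'$ has rank one.

Otherwise we may assume $\beta_{23}=0$. Let $P$ be the orthogonal projection onto $u_1^\perp$. Both $P$ and $PMP$ are block diagonal. Take $R'=P(zI-PMP)^{-1}P$. Then $P(zI-M)R'=P$, so $P(zI-M)(R-R')=0$. As $\ker P$ has dimension one, $\operatorname{rank}(R-R')\le1$.

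In both cases $g_i:=R'_{a_ia_i}$ is a finite sum $\sum_\mu p_{i,\mu}/(z-\mu)$ with $\mu$ real and $p_{i,\mu}\ge0$. Moreover $\sum_\mu p_{i,\mu}=1$ for $i=2,3$. Thus each $g_i$ is nonincreasing between its poles and nonpositive near $-\infty$, while $g_2$ and $g_3$ are positive near $+\infty$.

Suppose $S=\{a_1,a_2,a_3\}$ is strongly cospectral. By (1), the diagonal entries of $F$ equal a single function $f$, and no entry of $F$ is identically zero. Since $F-\operatorname{diag}(g_1,g_2,g_3)$ has rank at most one, for $\{i,j,k\}=\{1,2,3\}$ we have
$$f-g_i=\frac{F_{ij}F_{ik}}{F_{jk}},\qquad (f-g_i)(f-g_j)=F_{ij}^2 .$$
At $\theta\in\Theta$, both $f$ and $F_{ij}F_{ik}/F_{jk}$ have a simple pole with residue $w_\theta$. So $g_i$ has no pole in $\Theta$. Hence $F$ is finite at any pole $\mu$ of $g_i$, and the second identity gives
$$g_i\text{ has a pole at }\mu\quad\Longrightarrow\quad g_j(\mu)=g_k(\mu)=f(\mu)\in\mathbb R. \tag{4}$$

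Let $U$ be the set of real $x$ at which all three functions $g_i$ are finite and at least two are positive. It is nonempty and bounded below. Put $\mu=\inf U$. Some two functions $g_i,g_j$ are positive along a sequence in $U$ tending to $\mu$. By monotonicity, each of these two that is finite at $\mu$ is positive at $\mu$.

If both are finite at $\mu$, we have two functions that are finite and positive there. If, say, $g_i$ has a pole at $\mu$, then (4) shows that $g_j$ and $g_k$ are finite and positive there. Either way $U$ contains points less than $\mu$, a contradiction. ∎

**Lemma 7.** *If $S$ is strongly cospectral and $\rho(A)\le1$, then $|S\cap A|\le1$ or $|S\setminus A|\le1$.*

*Proof.* Suppose $a,b\in S\cap A$ and $c,d\in S\setminus A$ are distinct. For signs $\varepsilon,\delta$, put
$$F_{\varepsilon\delta}=(e_c+\delta e_d)^TF\,(e_a+\varepsilon e_b).$$
By (1), each $\theta\in\Theta$ is a pole of exactly one of these four functions. By (3), $F_{++}F_{--}=F_{+-}F_{-+}$. The two sides have no common pole and vanish at infinity, so both are zero.

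Hence the $2\times2$ matrix $(F_{\varepsilon\delta})$ has a zero row or a zero column. Then one of the vectors $e_a\pm e_b$, $e_c\pm e_d$ is orthogonal to every $\sigma_\theta$. This contradicts (2). ∎

**Proof of Theorem 3.** (a) Take a tree witnessing $\operatorname{rw}(M)\le1$, and any three leaves. Deleting their median gives a partition as in Lemma 6. So $\operatorname{sc}(M)\le2$.

Distance-hereditary graphs are exactly the graphs of rank-width at most one over $\mathbb F_2$ (Oum [5]). A $0/1$ matrix of rank at most one over $\mathbb F_2$ has all its nonzero rows equal, so its real rank is also at most one. Finally, passing from an adjacency matrix $A$ to $D_1\pm D_2AD_2$, with $D_1,D_2$ diagonal, does not increase $\rho$. This covers all four matrices listed.

(b) Let $S$ be strongly cospectral, with distinct members $a_1,a_2,a_3$. No entry of $F$ is zero, so $S$ lies in one component. We may therefore assume that the graph $G$ of $M$ is connected. Consider the median of $a_1,a_2,a_3$ in the incidence tree of the vertices and blocks of $G$.

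Suppose the median is a vertex $v$. Relabel so that $v\ne a_2,a_3$. Let $A_2,A_3$ be the components of $G-v$ containing $a_2,a_3$, and let $A_1$ be the rest of $V$. Every edge between different parts meets $v$, so this partition contradicts Lemma 6.

So the median is a block $H$. Each component of $G-E(H)$ contains exactly one vertex of $H$, and therefore has $\rho\le1$. The $a_i$ lie in three different components, so each component misses at least two members of $S$. By Lemma 7, each contains at most one member of $S$. Hence $|S|\le|V(H)|\le b$. ∎

## 4. Proof of Theorem 2

We attach a set of eigenvalues to each $A_i$ and derive three restrictions on how these sets intersect. We then show that no large family of sets obeys all three.

Throughout this section,
$$B=2^s,\qquad C=sB.$$
For a family of finite sets $\Omega_i$ and a set $J$ of indices, write
$$\Omega_J=\bigcup_{j\in J}\Omega_j,\qquad n_{ij}=|\Omega_i\cap\Omega_j|,\qquad d_J(i)=|\Omega_i\cap\Omega_{J\setminus\{i\}}|.$$
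Let $\Sigma(J)$ be the set of elements that lie in $\Omega_j$ for at least two $j\in J$.

### 4.1. From the matrix to a set system

**Lemma 8.** *Under the hypotheses of Theorem 2, there are pairwise intersecting finite sets $(\Omega_i)_{i\in I_0}$, with $|I_0|\ge N/(s+1)$, such that:*

*(i) $\sum_{i\in J}d_J(i)\le B\,|\Sigma(J)|$ for every $J\subseteq I_0$;*

*(ii) $d_J(i)\le C\max_{j\in J\setminus\{i\}}n_{ij}$ whenever $i\in J\subseteq I_0$ and $|J|\ge2$;*

*(iii) for each $i$, the numbers $n_{ij}$ with $j\in I_0\setminus\{i\}$ are covered by at most $s$ intervals of the form $[x,Cx]$ with $x\ge1$.*

*Proof.* **The sets.** Choose $T_i\subseteq A_i\cap S$ with $|T_i|=s+1$. By (3), the matrix $F[S\setminus A_i,T_i]$ has rank at most $s$. So there is a nonzero polynomial vector $c_i(z)\in\mathbb R[z]^S$, supported on $T_i$, such that $Fc_i$ vanishes on $S\setminus A_i$.

Let $Y_i\subseteq\mathbb R^S$ be the real span of the coefficient vectors of $c_i$. Its members are supported on $T_i$, so
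$$y^TF(z)\,c_i(z)=0\qquad\text{for all } y\in Y_j,\ j\ne i. \tag{5}$$
Define
$$\Omega_i=\{\theta\in\Theta:\sigma_\theta\not\perp Y_i\}=\{\theta\in\Theta:\sigma_\theta^Tc_i(z)\not\equiv0\}.$$
For a unit vector $y\in Y_i$, equation (2) and Cauchy–Schwarz give
$$1=\sum_\theta w_\theta(\sigma_\theta^Ty)^2\le(s+1)\sum_{\theta\in\Omega_i}w_\theta .$$
Sum this over $i$ and use $\sum w_\theta=1$. It follows that some $\theta$ lies in at least $N/(s+1)$ of the sets. Let $I_0$ index these sets.

The *$i$-type* of $\theta$ is the restriction of $\sigma_\theta$ to $T_i$, up to an overall sign. For each $i$ there are at most $B$ such types.

**Proof of (i).** For $i\in J$ and real $x\notin\Theta$, put
$$v_i(x)=\left(\frac{\sqrt{w_\theta}\;\sigma_\theta^Tc_i(x)}{x-\theta}\right)_{\theta\in\Sigma(J)}\in\mathbb R^{\Sigma(J)} .$$
Let $L_i$ be the span of these vectors as $x$ varies. Take distinct $i,j\in J$ and $x\ne y$. Since $\Omega_i\cap\Omega_j\subseteq\Sigma(J)$, partial fractions and (5) give
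$$
\begin{aligned}
\langle v_i(x),v_j(y)\rangle&=\sum_{\theta\in\Theta}w_\theta\,\frac{(\sigma_\theta^Tc_i(x))(\sigma_\theta^Tc_j(y))}{(x-\theta)(y-\theta)}\\
&=\frac{c_j(y)^TF(x)c_i(x)-c_i(x)^TF(y)c_j(y)}{y-x}=0 .
\end{aligned}
$$
By continuity, the inner product also vanishes when $x=y$. The spaces $L_i$ are thus pairwise orthogonal, and $\sum_{i\in J}\dim L_i\le|\Sigma(J)|$.

The set $\Omega_i\cap\Sigma(J)$ has $d_J(i)$ elements, and at least $d_J(i)/B$ of them have the same $i$-type. The corresponding coordinates of $v_i(x)$ are nonzero constant multiples of $p(x)/(x-\theta)$, for a single nonzero polynomial $p$. These functions of $x$ are linearly independent over $\mathbb R$. Hence $\dim L_i\ge d_J(i)/B$, which proves (i).

**Proof of (ii) and (iii).** Fix $i\in I_0$. For each $j$, let $P_j$ be a real matrix whose columns form a basis of $Y_j$. For $j\in I_0\setminus\{i\}$, set
$$K_j=P_j^TFP_i=\sum_{\theta\in\Omega_i\cap\Omega_j}\frac{w_\theta\,(P_j^T\sigma_\theta)(P_i^T\sigma_\theta)^T}{z-\theta}. \tag{6}$$
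This matrix is nonzero, because $\Omega_i\cap\Omega_j\neq\emptyset$. For nonempty $J\subseteq I_0\setminus\{i\}$, let $K_J$ be the matrix obtained by stacking the $K_j$, $j\in J$, vertically.

Write $c_i=P_i\gamma$, where $\gamma$ is a nonzero polynomial vector. By (5), $K_J\gamma=0$. Since $K_J$ has at most $s+1$ columns, $\operatorname{rank}K_J\le s$.

*Claim. If $\emptyset\ne J'\subseteq J$ and $\operatorname{rank}K_{J'}=\operatorname{rank}K_J$, then $|\Omega_i\cap\Omega_J|\le B\,|\Omega_i\cap\Omega_{J'}|$.*

Put $Z=\Omega_i\cap\Omega_{J'}$. By (6),
$$K_{J'}=X_1\operatorname{diag}\big((z-\theta)^{-1}\big)_{\theta\in Z}\,X_2$$
for constant matrices $X_1,X_2$. By Cauchy–Binet, multiplying any minor of $K_{J'}$ by $\prod_{\theta\in Z}(z-\theta)$ gives a polynomial of degree at most $|Z|$. By Cramer's rule, $\ker K_{J'}$ has a basis whose entries are zero or signed minors. It therefore has a basis of polynomial vectors of degree at most $|Z|$. The rank hypothesis gives $\ker K_{J'}=\ker K_J$.

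Fix an $i$-type that occurs in $\Omega_i$, represented by $\sigma=\sigma_{\theta_0}$ with $\theta_0\in\Omega_i$. We have $\sigma^TP_i\gamma\not\equiv0$, and $\gamma$ lies in the kernel. So for some vector $b(z)$ of our basis, the polynomial $p=\sigma^TP_ib$ is nonzero. Its degree is at most $|Z|$.

Now let $\theta\in\Omega_i\cap\Omega_j$ have this $i$-type, where $j\in J$. Taking the residue of $K_jb=0$ at $\theta$ gives
$$w_\theta\,p(\theta)\,P_j^T\sigma_\theta=0.$$
As $P_j^T\sigma_\theta\ne0$, we get $p(\theta)=0$. So each $i$-type accounts for at most $|Z|$ elements of $\Omega_i\cap\Omega_J$. This proves the claim.

Order a nonempty $J\subseteq I_0\setminus\{i\}$ as $j_1,j_2,\dots$ with $n_{ij_1}\le n_{ij_2}\le\cdots$. Call $j_t$ a *pivot* if adding $K_{j_t}$ to the preceding matrices increases the rank of the stack. The index $j_1$ is a pivot, and there are at most $s$ pivots.

Given $t$, let $J'$ be the set of pivots among $j_1,\dots,j_t$, and let $j^*$ be the last of them. Then $K_{J'}$ has the same row space as $K_{\{j_1,\dots,j_t\}}$. By the claim,
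$$n_{ij^*}\le n_{ij_t}\le|\Omega_i\cap\Omega_{\{j_1,\dots,j_t\}}|\le B\sum_{j\in J'}n_{ij}\le C\,n_{ij^*}.$$
Taking $t=|J|$ proves (ii). Taking $J=I_0\setminus\{i\}$ and all $t$ proves (iii). ∎

### 4.2. Bounding the set system

**Lemma 9.** *Any family $(\Omega_i)_{i\in I_0}$ of pairwise intersecting finite sets satisfying (i)–(iii) has $|I_0|\le(6sD)^{2s}$, where $D=2(2C^2)^{B-1}$.*

*Proof.* Define the *level* of a pair $i\ne j$ to be $\lfloor\log_Cn_{ij}\rfloor$. For $i\in I\subseteq I_0$, let $\Lambda_I(i)$ be the set of levels of the pairs $\{i,j\}\subseteq I$. By (iii), $|\Lambda_I(i)|\le2s$.

**Step 1.** *If $I\subseteq I_0$ is nonempty and all pairs in $I$ have level at most $\ell$, then some subset of $I$ of size at least $|I|/D$ contains no pair of level $\ell$.*

Put $\Phi(J)=\sum_{i\in J}|\Omega_i|-|\Omega_J|\ge0$. Counting each element with its multiplicity gives
$$\Phi(J)-\Phi(J\setminus\{i\})=d_J(i),\qquad \sum_{i\in J}d_J(i)=\Phi(J)+|\Sigma(J)|.$$
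Together with (i), the second identity yields
$$\sum_{i\in J}d_J(i)\ge\kappa\,\Phi(J),\qquad \kappa=\frac{B}{B-1}.$$

Let $q=|I|$ and $J_q=I$. For $t=q,\dots,2$, obtain $J_{t-1}$ from $J_t$ by deleting an index $i$ that maximizes $d_{J_t}(i)$. By the last inequality and Bernoulli's inequality,
$$\Phi(J_{t-1})\le\Big(1-\frac\kappa t\Big)\Phi(J_t)\le\Big(\frac{t-1}{t}\Big)^{\kappa}\Phi(J_t).$$
By (ii), $\Phi(I)\le\sum_{i\in I}d_I(i)\le qC^{\ell+2}$. Therefore
$$\Phi(J_t)\le(t/q)^\kappa\,q\,C^{\ell+2}\qquad(1\le t\le q). \tag{7}$$

Let $t\ge1$ be largest such that $J_t$ contains no pair of level $\ell$. If $2t>q$, we are done. Otherwise each of $J_{t+1},\dots,J_{2t}$ contains such a pair, so the deletion from each of them lowers $\Phi$ by at least $C^\ell$. By (7),
$$tC^\ell\le\Phi(J_{2t})\le 2t\,(2t/q)^{1/(B-1)}\,C^{\ell+2}.$$
This rearranges to $t\ge q/D$.

**Step 2.** *Every $I\subseteq I_0$ with $|I|\ge2$ has a subset $I'$ with $|I'|\ge|I|/(6sD)$ such that $\Lambda_{I'}(i)\subsetneq\Lambda_I(i)$ for all $i\in I'$.*

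Let $m(i)=\max\Lambda_I(i)$. Mark each level independently with probability $1/(2s)$. Keep $i$ if $m(i)$ is marked and no other member of $\Lambda_I(i)$ is marked. Each $i$ is kept with probability at least
$$\frac1{2s}\Big(1-\frac1{2s}\Big)^{2s-1}\ge\frac1{2es}>\frac1{6s}.$$
Fix a marking that keeps at least $|I|/(6s)$ indices. Group the kept indices by the value of $m(i)$. Apply Step 1 to each group, with $\ell$ equal to that value, and let $I'$ be the union of the resulting subsets. Then $|I'|\ge|I|/(6sD)$.

Suppose a pair $\{i,j\}\subseteq I'$ has level $m(i)$. This level is marked and belongs to $\Lambda_I(j)$, so it equals $m(j)$. Then $i$ and $j$ lie in the same group, contrary to the choice of the subset of that group. So $m(i)\notin\Lambda_{I'}(i)$ for every $i\in I'$.

**Conclusion.** If $|I_0|>(6sD)^{2s}$, we can apply Step 2 a total of $2s$ times and still have at least two indices. All their sets of levels are then empty, which is impossible. ∎

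**Proof of Theorem 2.** We have $C\le2^{2s-1}$ and $12s\le2^{4s}$. Hence
$$6sD=12s\,(2C^2)^{B-1}\le2^{4s+(4s-1)(B-1)}\le2^{4sB-1}.$$
Lemmas 8 and 9 now give $N\le(s+1)\,2^{8s^2B-2s}\le h(s)$.

For the last assertion, any union of components left after deleting $s$ vertices has $\rho\le s$. Group the components that meet $S$ into batches of $s+1$, with at most $s$ left over. There are at most $h(s)$ batches. ∎

## 5. Proof of Theorem 1

Put $s=2k$, and let $S$ be strongly cospectral. We may assume $|S|>s$. Take a tree witnessing $\operatorname{rw}(M)\le k$. Subdivide one edge and use the new node as the root. Every node then has at most two children.

While more than $s$ leaves from $S$ remain, choose a lowest node having more than $s$ remaining descendants in $S$. Remove this node and its remaining descendants as one *piece*. Each piece is a subtree containing between $s+1$ and $2s$ members of $S$. At the end, merge any remaining nodes into the last piece, to which they are connected.

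This partitions the tree into $q\ge1$ subtrees, each with more than $s$ members of $S$, and
$$|S|\le2sq+s.$$

Contracting the pieces gives a tree on $q$ nodes. More than half the nodes of any tree have degree at most two. So the number $N$ of pieces with at most two outgoing edges satisfies $q\le2N-1$.

Let $A$ be the set of elements of $V$ in such a piece. The columns of $M[A,V\setminus A]$ split into at most two groups, one for each outgoing edge, and each group has rank at most $k$. So $\rho(A)\le s$. Theorem 2 gives $N\le h(s)$, and thus
$$|S|\le4sN\le8k\,h(2k)=8k\cdot2^{32k^24^k}.$$

It remains to check the standard fact that treewidth at most $w$ implies $\operatorname{rw}(M)\le w+1$. Take a tree-decomposition of width at most $w$. For each $v\in V$, attach a new leaf labelled $v$, with bag $\{v\}$, to a node whose bag contains $v$. Split nodes, duplicating their bags, until all degrees are at most three.

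An edge of this tree splits the labels into $A$ and $V\setminus A$. Let $X$ be the intersection of the bags at its two ends. Every edge of the graph between $A$ and $V\setminus A$ has an end in $X$. So the nonzero entries of $M[A,V\setminus A]$ are covered by $|X|$ rows and columns in total, and $\rho(A)\le w+1$. Repeatedly deleting unlabelled leaves gives the required tree. ∎

**Clique-width.** A graph of clique-width at most $k$ has rank-width at most $k$ over $\mathbb F_2$ [8]. The corresponding cut matrices have at most $2^k$ distinct rows. So its adjacency and Laplacian matrices have $\operatorname{rw}\le2^k$, and Theorem 1 applies to them.

## 6. Proof of Theorem 4

We build a subdivided cube with a large strongly cospectral set, and then remove its crossings. Removing crossings by gadgets with cancelling signs is a familiar idea from the theory of matchgates [2]. Here we need a gadget that controls the resolvent for all $z$.

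**A subdivided cube.** Let $S=\mathbb F_2^k$, with standard basis $b_1,\dots,b_k$. Let $X$ be the multigraph on $S$ with $2^{j-1}$ parallel edges between $a$ and $a+b_j$. It is regular of degree $\Delta=2^k-1$.

The characters $\chi\in\{\pm1\}^S$ of $\mathbb F_2^k$ form an orthogonal eigenbasis of $A(X)$. Their eigenvalues
$$\lambda_\chi=\sum_{j=1}^k2^{j-1}\chi(b_j)$$
are pairwise distinct.

Draw $X$ in the plane in general position. Subdivide every edge with the same number $L\ge1$ of new vertices, obtaining a simple graph $H$. For large $L$, we can place these vertices so that each edge of $H$ is crossed at most once, and any two crossing edges have four distinct ends.

Let $D(H)$ be the diagonal degree matrix, and put $Q_c=A(H)+cD(H)$ for $c\in\mathbb R$. Let $\alpha(x)$ and $\beta(x)$ be the $(1,1)$ and $(1,L)$ entries of $((x-2c)I-A(P_L))^{-1}$, where $P_L$ is the path on $L$ vertices. By the cofactor formula,
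$$\beta(x)=\frac1{\det((x-2c)I-A(P_L))},$$
so $\beta$ has no zeros. Eliminating the subdivision vertices by a Schur complement gives
$$(xI-Q_c)^{-1}[S,S]=\big((x-c\Delta-\Delta\alpha(x))I-\beta(x)A(X)\big)^{-1}=\sum_\chi\frac{\chi\chi^T}{2^kf_\chi(x)}, \tag{8}$$
where $f_\chi=x-c\Delta-\Delta\alpha-\lambda_\chi\beta$.

For $\chi\ne\psi$, the difference $f_\chi-f_\psi=(\lambda_\psi-\lambda_\chi)\beta$ has no zeros. So no two of the functions $f_\chi$ have a common zero.

**Removing the crossings.** We build a signed bipartite graph $\Gamma$ in which one side is $V(H)$. Each vertex on the other side is specified by its column in the signed biadjacency matrix $W$.

* For each uncrossed edge $uv$ of $H$, add three vertices, with columns $e_u+e_v$, $e_u+e_v$ and $e_u-e_v$.
* For each pair of crossing edges $t_1t_3$ and $t_2t_4$, add one vertex with column $e_{t_1}+e_{t_2}+e_{t_3}+e_{t_4}$. Also add four vertices with columns $e_{t_i}-e_{t_{i+1}}$, with indices modulo 4.

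The graph $\Gamma$ is planar. In the first case, draw three paths of length two alongside the old edge. In the second, put the vertex of degree four at the crossing point, and draw each of the four paths of length two alongside two consecutive half-edges.

The first gadget contributes to $WW^T$ the value 3 at $(u,u)$ and $(v,v)$, and the value 1 at $(u,v)$. The second contributes 3 at each $(t_i,t_i)$, the value $1-1=0$ at $(t_i,t_{i+1})$, and 1 at $(t_i,t_{i+2})$. Therefore
$$WW^T=A(H)+3D(H)=Q_3 .$$

Let $M=\begin{pmatrix}0&W\\W^T&0\end{pmatrix}$ be the signed adjacency matrix of $\Gamma$. The $V(H)$ block of its resolvent is $z(z^2I-WW^T)^{-1}$. By (8) with $c=3$,
$$(zI-M)^{-1}[S,S]=\sum_\chi\frac{z}{2^kf_\chi(z^2)}\,\chi\chi^T .$$
No two of the scalar coefficients have a common pole. So each residue $E_\theta[S,S]$ is a multiple of a single $\chi\chi^T$. By Section 2, $S$ is strongly cospectral, and $|S|=2^k$. ∎

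## 7. Remarks

**Real entries are essential.** Give each edge of a cyclically oriented $n$-cycle the weight $e^{i\varphi}$, and its reverse the weight $e^{-i\varphi}$. For generic $\varphi$, this Hermitian matrix has distinct eigenvalues $2\cos(\varphi+2\pi j/n)$, and its eigenvectors have entries of constant modulus. So if arbitrary phases are allowed in place of $\pm1$, all $n$ vertices are strongly cospectral at treewidth two. Our proof uses reality through the finite number $B$ of types.

**The true growth rate.** I do not claim that the doubly exponential bound in Theorem 1 is close to optimal, but no linear bound holds. By (8) with $c=0$, the unweighted graph $H$ has $2^k$ pairwise strongly cospectral vertices. Taking unions of two consecutive layers of the cube as bags, and then accounting for the subdivisions, shows that $H$ has treewidth at most $2\binom{k}{\lfloor k/2\rfloor}=O(2^k/\sqrt k)$. So the optimal bound at treewidth $w$ is $\Omega(w\sqrt{\log w})$, even for adjacency matrices.

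**Unsigned planar graphs.** The proof of Theorem 4 needs negative edges. It leaves open whether ordinary adjacency matrices of planar graphs have strongly cospectral sets of bounded size.
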